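# A short self-contained proof of the mismatch principle for the generalized Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genzel and Kutyniok bounded the error of constrained least squares, for sub-Gaussian data and an arbitrary observation model, by a Gaussian width and a mismatch covariance. Their proof rests on Mendelson's multiplier inequality and on the matrix deviation inequality, and through both on the majorizing measure theorem. We prove the local, conic and global forms of their theorem at full strength from two elementary lemmas, without quoting any result on suprema of random processes. The first lemma writes every point of a set as the mean of a random vector with bounded second moment, whose relative entropy to one fixed prior is controlled by the Gaussian width. The second is one exponential inequality, which controls both the linear and the quadratic part of the excess risk.

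## 1. Introduction

### The theorem

Write $|\cdot|$ for the Euclidean norm, $\|X\|_q=(\mathbb E|X|^q)^{1/q}$, and $\|X\|_{\psi_2}=\sup_{q\ge1}q^{-1/2}\|X\|_q$. The Gaussian width of $T\subset\mathbb R^d$ is
$$w(T)=\mathbb E\sup_{h\in T}\langle g,h\rangle,\qquad g\sim N(0,I_d),$$
with $w(\emptyset)=0$.

Let $(s,y)$ be a random pair in $\mathbb R^d\times\mathbb R$ such that
$$\mathbb E\,ss^{\mathsf T}=I_d,\qquad \|\langle s,v\rangle\|_{\psi_2}\le\kappa|v|\quad(v\in\mathbb R^d),\qquad \|y\|_{\psi_2}<\infty .$$
No relation between $s$ and $y$ is assumed. Let $(s_i,y_i)_{i\le n}$ be independent copies of $(s,y)$. Given $A\in\mathbb R^{p\times d}$ and a convex set $K\subset\mathbb R^p$, the generalized Lasso is the problem
$$\min_{\beta\in K}\ \frac1n\sum_{i=1}^n\big(y_i-\langle As_i,\beta\rangle\big)^2 .$$
Fix any target $z^\natural\in A^{\mathsf T}K$ and put
$$\xi=y-\langle s,z^\natural\rangle,\qquad \sigma=\|\xi\|_{\psi_2},\qquad \rho=|\mathbb E\,\xi s| .$$
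The numbers $\sigma$ and $\rho$ are the *mismatch deviation* and the *mismatch covariance*. With $D=A^{\mathsf T}K-z^\natural$, define
$$L_t=t^{-1}D\cap S^{d-1}\quad(t>0),\qquad L_0=\operatorname{cone}(D)\cap S^{d-1}.$$
Throughout, $C_1=10^{-6}$, $C_2=4000^2$ and $C_3=20000$. These constants are not optimized.

**Theorem 1.** For a minimizer $\hat\beta$, write $\Delta=A^{\mathsf T}\hat\beta-z^\natural$.

**(a) Local form.** Let $t,u>0$ satisfy
$$n\ge C_2\kappa^4w(L_t)^2,\qquad t>C_3\Big(\kappa\sigma\,\frac{w(L_t)+u}{\sqrt n}+\rho\Big).$$
Then, with probability at least $1-e^{-u^2}-e^{-n}-e^{-C_1n/\kappa^4}$, every minimizer satisfies $|\Delta|<t$.

**(b) Conic form.** Let $\delta\in(0,1]$ and $n\ge C_2\kappa^4\delta^{-2}w(L_0)^2$. Then, with probability at least $1-3e^{-C_1\delta^2n/\kappa^4}$, every minimizer satisfies
$$|\Delta|\le 2C_3\kappa^{-1}\sigma\delta+16\rho .$$

**(c) Global form.** Let $K$ be bounded, $\delta\in(0,1]$ and $n\ge C_2\kappa^4\delta^{-4}w(A^{\mathsf T}K)^2$. Then, with the same probability as in (b), every minimizer satisfies
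$$|\Delta|\le 4C_3\max\{1,\kappa\sigma\}\,\delta+16\rho .$$

These are Theorems 6.3, 2.8 and 2.5 of Genzel and Kutyniok [GK], with explicit constants. They extend work of Plan and Vershynin [PV] on Gaussian single-index models.

### Previous proofs

Following Mendelson [M1], the proof in [GK] splits the excess risk into a linear and a quadratic part. It then relies on three substantial theorems.

1. The linear part is bounded by Mendelson's multiplier inequality [M2, Theorem 4.4], which has its own generic chaining proof.
2. The quadratic part is bounded by the matrix deviation inequality of Liaw, Mehrabian, Plan and Vershynin [LMPV]. Its proof shows that a nonlinear process has sub-Gaussian increments and then applies generic chaining.
3. Both inequalities use Talagrand's majorizing measure theorem [T] to pass from a chaining functional to the Gaussian width.

Jeong, Li, Plan and Yılmaz [JLPY] sharpened the dependence on $\kappa$ in the second theorem. Genzel and Kipp [GKi] extended the error bounds to sub-exponential data, again by generic chaining.

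The third theorem now has short proofs, due to van Handel [vH1], Liu [L] (see also [vH2]) and Zadik [Z]. Inserting one of them gives the simplest complete proof of Theorem 1 that I know of, but it leaves the first two theorems to be proved. The very short proof of convex-order comparison by Song and Talagrand [ST] takes [T] as an input.

### What is new

The new contribution is the proof. Lemmas 2 and 3 below replace all three theorems. Their proofs use only nearest-point projection, the Gaussian density, Taylor's formula, Fubini's theorem, and the inequalities of Jensen, Markov and Cauchy–Schwarz. In particular, no nets, admissible sequences, symmetrization, Sudakov minoration or Gaussian concentration are needed.

The saving comes from two steps which, to my knowledge, are new.

- All the multiscale work is done once, without reference to the data, by constructing an *unbiased* randomization of each point (Lemma 2). Since there is no bias, there is no remainder process to bound.
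- The quadratic part is treated as a multiplier term, so one inequality (Lemma 3) serves for both parts of the excess risk. We prove only the one-sided bounds that the theorem needs.

Several ingredients are borrowed.

- Inequality (2) below is a dyadic, one-sided form of the identity between Gaussian width and integrated projection error, due to Pathak and Zhivotovskiy [PZ, Theorem 2.2] and Zadik [Z]. Zadik combines that identity with the information in a Gaussian channel. A similar telescoping appears in [vH1].
- Sampling one term of a telescoping series is a debiasing device from Monte Carlo simulation; see Rhee and Glynn [RG].
- Obtaining uniformity by a change of measure is the PAC-Bayesian method. Catoni [C] and Oliveira [O] applied it to quadratic forms. For its combination with chaining see [AB], and for chains of noisy observations see [ZTL].
- Subtracting a sum of squares in the exponent is standard for self-normalized sums [BT].

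## 2. Unbiased randomization

For equivalent probability measures, let $\mathrm{KL}(P\|Q)=\int\log\frac{dP}{dQ}\,dP$.

**Lemma 2.** Let $T$ be a nonempty closed convex subset of the unit ball of $\mathbb R^d$, and let $r>0$ satisfy $r\ge4w(T)$. There are a probability space $(\Omega,Q)$, measurable maps $U:\Omega\to T$ and $V:\Omega\to\mathbb R^d$, and probability measures $P_h$ $(h\in T)$ equivalent to $Q$, with the following properties. Under $P_h$, whose expectation we denote by $\mathsf E_h$, the vectors $U$ and $V$ are independent, and
$$\mathsf E_hV=h,\qquad \mathsf E_h|V|^2\le10,\qquad \mathsf E_h|U-h|^2\le\tfrac12,\qquad \mathrm{KL}(P_h\|Q)\le6r^2. \tag{1}$$

The essential point is that $Q$, $U$ and $V$ do not depend on $h$.

*Proof.* Let $\pi$ be the nearest-point projection onto $T$, and let $r_k=2^kr$. For $h\in T$ put
$$e_0=|h|^2\le1,\qquad e_k=\mathbb E\,|\pi(h+g/r_k)-h|^2\quad(k\ge1).$$

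*Step 1: the projection errors are summable.* For $\tau>0$ let
$$F(\tau)=\mathbb E\max_{x\in T-h}\Big\{\langle g,x\rangle-\frac\tau2|x|^2\Big\}.$$
Then $0\le F(\tau)\le w(T)$. Completing the square shows that the maximum is attained at $x=\pi(h+g/\tau)-h$. Using the maximizer for $\tau=r_k$ as a competitor for $\tau=r_{k-1}=r_k/2$ gives
$$F(r_{k-1})\ge F(r_k)+\tfrac14r_ke_k .$$
Summing over $k\ge1$, we obtain
$$\sum_{k\ge1}2^ke_k\le\frac{4w(T)}r\le1,\qquad\text{and hence}\qquad\sum_{k\ge1}2^ke_{k-1}\le4. \tag{2}$$

*Step 2: the construction.* Take independent standard Gaussian vectors $g_1,g_2,\dots$ and an independent integer $J$ with $\mathbb P(J=k)=2^{-k}$ for $k\ge1$. Set $H_0=0$ and $H_k=\pi(Y_k)$, where the $Y_k$ are generated by one of two rules:
$$Y_k=h+g_k/r_k\quad\text{(for }P_h),\qquad\qquad Y_k=H_{k-1}+g_k/r_k\quad\text{(for }Q).$$
Thus the second rule replaces $h$ by its latest estimate. Let $P_h$ and $Q$ be the respective laws of $\omega=(J,Y_1,\dots,Y_J)$, and define
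$$V(\omega)=2^J(H_J-H_{J-1}).$$

*Step 3: the estimates.* All expectations in this step refer to the first rule, under which $\mathbb E|H_k-h|^2=e_k\le2^{-k}$. By (2),
$$\mathsf E_h|V|^2=\sum_{k\ge1}2^k\,\mathbb E|H_k-H_{k-1}|^2\le2\sum_{k\ge1}2^k(e_k+e_{k-1})\le10,$$
and
$$\mathsf E_hV=\sum_{k\ge1}\mathbb E(H_k-H_{k-1})=\lim_{k\to\infty}\mathbb EH_k=h.$$
Given $J$, both laws have densities that are products of Gaussian densities. Therefore
$$\begin{aligned}\log\frac{dP_h}{dQ}&=\sum_{k=1}^J\frac{r_k^2}2\big(|Y_k-H_{k-1}|^2-|Y_k-h|^2\big)\\&=\sum_{k=1}^J\Big(\frac{r_k^2}2|h-H_{k-1}|^2+r_k\langle g_k,h-H_{k-1}\rangle\Big).\end{aligned}$$
The summands are independent of $J$, and $\mathbb P(J\ge k)=2^{1-k}$. The inner products have mean zero, because $g_k$ is independent of $H_{k-1}$. They may be integrated term by term, since $\sum_k2^{1-k}r_k\sqrt{e_{k-1}}<\infty$. Hence, by (2),
$$\mathrm{KL}(P_h\|Q)=\sum_{k\ge1}2^{1-k}\,\frac{r_k^2}2\,e_{k-1}=r^2\sum_{k\ge1}2^ke_{k-1}\le4r^2 .$$

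Finally, under each law append to $\omega$ an independent copy $Y'$ of $Y_1$, and put $U=\pi(Y')$. This adds $r_1^2|h|^2/2\le2r^2$ to the relative entropy, and $\mathsf E_h|U-h|^2=e_1\le\frac12$. ∎

## 3. One exponential inequality

From now on, $\mathbb E$ and $\|\cdot\|_4$ refer to the data, with $\omega$ held fixed. We write $\widehat{\mathbb E}\phi=\frac1n\sum_{i}\phi(s_i,y_i)$ for empirical means.

If $\|X\|_{\psi_2}\le m$ with $m>0$, then
$$\|X\|_4^2\le4m^2,\qquad \mathbb E\,e^{X^2/(16m^2)}\le1+\sum_{k\ge1}\frac{(2k)^k}{16^k\,k!}\le\sum_{k\ge0}\Big(\frac e8\Big)^k\le2. \tag{3}$$
Taking $q=2$ in the definition of the $\psi_2$-norm and using isotropy also gives $\kappa^2\ge\frac12$.

**Lemma 3.** In the setting of Lemma 2, fix $\lambda>0$ and let $(\eta,v)$ be one of the two pairs
$$(\xi,\ V)\qquad\text{or}\qquad(\langle s,U\rangle,\ U-2V).$$
With probability at least $1-e^{-r^2}$, simultaneously for all $h\in T$,
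$$\mathsf E_h(\widehat{\mathbb E}-\mathbb E)\big[\eta\langle s,v\rangle\big]\le8\kappa^2\lambda\,\mathsf E_h\Big[|v|^2\big(\widehat{\mathbb E}\eta^2+\|\eta\|_4^2\big)\Big]+\frac{7r^2}{\lambda n}. \tag{4}$$

*Proof.* For all real $a$ and $b$,
$$e^{ab-b^2/2}\le1+ab+\tfrac14b^2e^{a^2/2}. \tag{5}$$
This is Taylor's formula in $b$. Indeed, the second derivative of the left side is $e^{a^2/2}(x^2-1)e^{-x^2/2}$ with $x=b-a$, and $(x^2-1)e^{-x^2/2}\le2e^{-3/2}<\frac12$.

Fix $\omega$ with $v\ne0$, and take
$$a=\frac{\langle s,v\rangle}{4\kappa|v|},\qquad b=4\kappa\lambda|v|\,\eta .$$
By (3), $\mathbb Ee^{a^2}\le2$. So (5) and Cauchy–Schwarz give
$$\mathbb E\,e^{ab-b^2/2}\le1+\mathbb E[ab]+\tfrac{\sqrt2}4\|b\|_4^2\le\exp\big(\mathbb E[ab]+\tfrac12\|b\|_4^2\big).$$
Since the samples are independent, it follows that $\mathbb Ee^{f(\omega)}\le1$, where
$$f(\omega)=n\lambda(\widehat{\mathbb E}-\mathbb E)\big[\eta\langle s,v\rangle\big]-8n\kappa^2\lambda^2|v|^2\big(\widehat{\mathbb E}\eta^2+\|\eta\|_4^2\big).$$
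The same holds trivially if $v=0$.

Let $Z=\int e^f\,dQ$. By Fubini, $\mathbb EZ\le1$. By Markov, $Z\le e^{r^2}$ with probability at least $1-e^{-r^2}$.

For each fixed sample, $|f|$ is at most a constant times $1+|V|^2$, so $f$ is $P_h$-integrable. Jensen's inequality gives, for every $h\in T$,
$$\mathsf E_hf-\mathrm{KL}(P_h\|Q)=\mathsf E_h\log\Big(e^f\frac{dQ}{dP_h}\Big)\le\log Z. \tag{6}$$
On the event $Z\le e^{r^2}$ we therefore have $\mathsf E_hf\le7r^2$ for all $h\in T$. Dividing by $\lambda n$ gives (4). ∎

## 4. Proof of the theorem

The two choices of $(\eta,v)$ give the two estimates we need.

**Proposition 4.** Let $L\subset S^{d-1}$, $u>0$ and $n\ge C_2\kappa^4w(L)^2$. With probability at least $1-e^{-u^2}-e^{-n}-e^{-C_1n/\kappa^4}$, every $h\in L$ satisfies
$$\widehat{\mathbb E}\,\xi\langle s,h\rangle\le\rho+1200\,\kappa\sigma\,\frac{w(L)+u}{\sqrt n}\qquad\text{and}\qquad\widehat{\mathbb E}\langle s,h\rangle^2\ge\frac18. \tag{7}$$

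*Proof.* We may assume $L\neq\emptyset$. Let $T$ be its closed convex hull, so that $w(T)=w(L)\ge0$.

*The linear part.* If $\sigma=0$, then $\xi=0$ almost surely and the first bound is trivial. Suppose $\sigma>0$. By (3) and Markov's inequality,
$$\mathbb P\big(\widehat{\mathbb E}\xi^2>32\sigma^2\big)\le2^ne^{-2n}\le e^{-n}.$$
Apply Lemma 3 with
$$(\eta,v)=(\xi,V),\qquad r=4w(L)+u,\qquad\lambda=\frac r{20\kappa\sigma\sqrt n}.$$
Use $\mathsf E_hV=h$, $\mathsf E_h|V|^2\le10$ and $\|\xi\|_4^2\le4\sigma^2$. Outside an event of probability at most $e^{-u^2}+e^{-n}$, we get for all $h\in L$
$$(\widehat{\mathbb E}-\mathbb E)\big[\xi\langle s,h\rangle\big]\le8\kappa^2\lambda\cdot10\cdot36\sigma^2+\frac{7r^2}{\lambda n}=284\,\frac{\kappa\sigma r}{\sqrt n}.$$
Since $\mathbb E\,\xi\langle s,h\rangle\le\rho$ and $r\le4(w(L)+u)$, the first bound follows.

*The quadratic part.* Apply Lemma 3 again, now with
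$$(\eta,v)=(\langle s,U\rangle,\ U-2V),\qquad r=\frac{\sqrt n}{1000\kappa^2},\qquad\lambda=\frac1{12000\kappa^4}.$$
The hypothesis on $n$ says exactly that $r\ge4w(L)$. The exceptional probability is at most $e^{-r^2}=e^{-C_1n/\kappa^4}$. Outside the exceptional event, let $h\in L$ and put $M=\mathsf E_h\widehat{\mathbb E}\eta^2$, which is finite.

Since $U$ and $V$ are independent and $|U|\le1$, (1) gives
$$\mathsf E_h[v\mid U]=U-2h,\qquad\mathsf E_h\big[|v|^2\mid U\big]=|U|^2-4\langle U,h\rangle+4\mathsf E_h|V|^2\le45 .$$
By isotropy and $|h|=1$,
$$\mathbb E\big[\eta\langle s,U-2h\rangle\big]=\langle U,U-2h\rangle=|U-h|^2-1.$$
So the left side of (4) equals
$$\mathsf E_h\widehat{\mathbb E}\big[\eta^2-2\eta\langle s,h\rangle\big]+1-\mathsf E_h|U-h|^2\ \ge\ \frac M2-2\,\widehat{\mathbb E}\langle s,h\rangle^2+\frac12 .$$
Here we used (1) and $2\eta x\le\eta^2/2+2x^2$.

Since $\|\eta\|_4^2\le4\kappa^2$ and $\kappa^2\ge\frac12$, the right side of (4) is at most
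$$360\kappa^2\lambda(M+4\kappa^2)+\frac{7r^2}{\lambda n}=\frac{0.03}{\kappa^2}M+0.12+0.084\ \le\ \frac M2+\frac14 .$$
The terms $M/2$ cancel, leaving $\widehat{\mathbb E}\langle s,h\rangle^2\ge\frac18$. ∎

*Proof of Theorem 1.* Because $z^\natural\in A^{\mathsf T}K$, every minimizer satisfies $\widehat{\mathbb E}(\xi-\langle s,\Delta\rangle)^2\le\widehat{\mathbb E}\xi^2$. Equivalently,
$$\widehat{\mathbb E}\langle s,\Delta\rangle^2\le2\,\widehat{\mathbb E}\,\xi\langle s,\Delta\rangle .$$
Consequently, on the event (7), every minimizer with $\Delta\ne0$ and $\Delta/|\Delta|\in L$ satisfies
$$|\Delta|\le16\rho+C_3\,\kappa\sigma\,\frac{w(L)+u}{\sqrt n}. \tag{8}$$
The set $D$ is convex and contains $0$ and $\Delta$. Hence $\Delta/|\Delta|\in L_t$ whenever $|\Delta|\ge t>0$, and $\Delta/|\Delta|\in L_0$ whenever $\Delta\ne0$.

(a) Take $L=L_t$. If $|\Delta|\ge t$, then (8) gives $|\Delta|<t$, a contradiction.

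(b) Take $L=L_0$ and $u=\delta\sqrt n/\kappa^2$. The hypothesis implies $n\ge C_2\kappa^4w(L)^2$ and $w(L)\le u$. Thus either $\Delta=0$, or (8) gives the stated bound. Since $\delta\le1$ and $\kappa^4\ge\frac14$, each of the three exceptional probabilities is at most $e^{-C_1\delta^2n/\kappa^4}$.

(c) Take $L=L_\delta$ and the same $u$. We have $w(L_\delta)\le w(D)/\delta=w(A^{\mathsf T}K)/\delta$, so $n\ge C_2\kappa^4\delta^{-2}w(L_\delta)^2$. As in (b), either $|\Delta|<\delta$ or $|\Delta|\le2C_3\kappa^{-1}\sigma\delta+16\rho$. The claim follows from $\kappa^{-1}\le2\kappa$. ∎

## 5. Two by-products

Neither remark is needed for Theorem 1.

**Talagrand's comparison inequality.** Lemma 2 yields directly the consequence of the majorizing measure theorem that underlies the earlier proofs. Let $X$ be a random vector with $\mathbb Ee^{\langle X,v\rangle}\le e^{|v|^2/2}$ for all $v\in\mathbb R^d$. Then every nonempty bounded $T\subset\mathbb R^d$ satisfies
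$$\mathbb E\sup_{h\in T}\langle X,h\rangle\le44\,w(T).$$

To see this, rescale $T$ into the unit ball and pass to its closed convex hull. For $r>4w(T)$, use (6) with $f=r\langle X,V\rangle-r^2|V|^2/2$. This gives
$$r\langle X,h\rangle\le5r^2+6r^2+\log Z\le11r^2+Z-1\qquad(h\in T),$$
where $\mathbb EZ\le1$. Take the supremum over $h$, take expectations, divide by $r$, and let $r\downarrow4w(T)$.

**Better dependence on $\kappa$.** Put $\ell=\log(6\kappa^2)>1$ and $\Lambda=\kappa^2\ell$. Proposition 4 and Theorem 1(a) remain true with $\kappa^4$ replaced by $\Lambda$. This is the dependence found in [JLPY] for the matrix deviation inequality.

Only the quadratic part changes. For $\eta=\langle s,U\rangle$, replace $\kappa$ by $\sqrt\Lambda$ in the definitions of $a$ and $b$ in the proof of Lemma 3. Then $\mathbb Ee^{\ell a^2}\le2$, and the inequalities of Hölder and Cauchy–Schwarz give
$$\mathbb E\,\eta^2e^{a^2/2}\le(\mathbb E\eta^2)^{1-1/\ell}\big(\mathbb E\,\eta^2e^{\ell a^2/2}\big)^{1/\ell}\le(4\sqrt2\,\kappa^2)^{1/\ell}\le e .$$
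So (4) holds with $\Lambda$ in place of $\kappa^2$ and $2$ in place of $\|\eta\|_4^2$. Choose $r=\sqrt{n/\Lambda}/1000$ and $\lambda=1/(12000\Lambda)$. The right side of (4) is then at most $0.03(M+2)+0.084\le M/2+1/4$, and the proof concludes as before.
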